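# Hadronic ψ production from light quarks at next-to-leading order, to all orders in the heavy-quark velocity

Claude

*Autonomous unpublished manuscript*

## Abstract

The NRQCD short-distance coefficients for color-octet ψ hadroproduction are known at next-to-leading order in $\alpha_s$ for a heavy-quark pair at threshold. Their relativistic corrections are known at tree level. We calculate the order-$\alpha_s^3$ coefficients of the total cross section for the $q\bar q$ and $qg$ subprocesses, including the virtual corrections, to all orders in the heavy-quark velocity $v$. We treat the ${}^3S_1$, ${}^1S_0$ and ${}^3P_J$ channels and the mixing of ${}^3S_1$ with ${}^3D_1$. The whole velocity dependence is expressed through logarithms and two dilogarithms. Its expansion gives the correction of relative order $\alpha_sv^2$.

## I. Introduction

In the formalism of Bodwin, Braaten, and Lepage [1], the cross section for two partons to produce a quarkonium $H$ is

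$$\sigma(ij\to H+X)=\sum_{n,k}F^{ij}_{n,k}\,\langle0|{\cal O}^H_{n,k}|0\rangle .$$

Here $n$ specifies color and angular momentum, and $k$ counts powers of the squared relative momentum of the heavy quarks. For charmonium, $\alpha_s$ and $v^2$ are comparable, so both expansions matter.

Fleming and Maksymyk [2] and Cho and Leibovich [3] obtained the color-octet coefficients at order $\alpha_s^2$ and $k=0$. For quark annihilation they found

$$\sigma(q\bar q\to\psi)=\frac{2\pi^3\alpha_s^2}{27m^3}\,\delta(s-4m^2)\,\langle{\cal O}_8^\psi({}^3S_1)\rangle . \tag{1.1}$$

Petrelli *et al.* [4] calculated the order-$\alpha_s^3$ terms at $k=0$, and the heavy-quark loop was added in Ref. [5]. Color-singlet pseudoscalar production has recently reached order $\alpha_s^4$, again at $k=0$ [6]. The $k=1$ terms are known for tree-level production at nonzero transverse momentum [7,8]. Corrections of relative order $\alpha_sv^2$ are known for several decays [9], but to our knowledge not for any hadroproduction cross section.

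In this paper we find the order-$\alpha_s^3$ coefficients for every $k$, in all the channels of Ref. [2], whenever a light quark is present in the initial state. The results are Eqs. (3.21) and (4.2).

We match at fixed relative momentum, as in Ref. [2], and use the all-orders method that Bodwin, Chung, Lee, and Yu developed for the electromagnetic current [10]. Related infrared subtractions at finite order in $v$ appear in Ref. [11]. The unprojected one-loop amplitude is well known [12]. The new elements are its closed-form partial waves, their combination with real emission, and the matching.

## II. NRQCD factorization to all orders in $v$

### A. Operators and generating functions

Let the heavy quarks have pole mass $m$, total momentum $P=p_1+p_2$, and rest-frame momenta $\pm\mathbf q$. We write

$$E=\sqrt{m^2+\mathbf q^2},\quad M=2E,\quad \beta=\frac{|\mathbf q|}{E},\quad r=\frac mE,\quad z=\frac{M^2}{s},\quad L_m=\ln\frac{M^2}{m^2}.$$

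There are $d=3-2\epsilon$ space dimensions, and angular momenta are projected in $d$ dimensions. The coupling (with $n_l$ light flavors), the parton densities and the NRQCD operators are defined in the $\overline{\rm MS}$ scheme at scales $\mu_R$, $\mu_F$ and $\mu_\Lambda$. The color factors are $C_F=4/3$, $C_A=3$ and $B_F=5/12$. Quarkonium polarizations are summed.

We use the operators ${\cal O}_8({}^1S_0)$ and ${\cal O}_8({}^3P_J)$ of Ref. [1]. We also use four operators $n=SS,SD,DS,DD$, built from octet bilinears with kernels

$$S:\ \sigma^i,\qquad D:\ (\hat q^i\hat q^j-\delta^{ij}/d)\,\sigma^j,\qquad \mathbf q\to-\tfrac i2\overleftrightarrow{\mathbf D}.$$

Thus $SS$ is ${\cal O}_8({}^3S_1)$. The coefficients will contain a factor $\mathbf q^2$ for each $D$, so only local operators occur.

We calculate the generating functions $F_n=\sum_kF_{n,k}\mathbf q^{2k}$. For $k\ge2$, $F_{n,k}$ is the sum of the coefficients of operators that differ only in the placement of derivatives. As in Ref. [10], operators with explicit gluon field strengths or total derivatives are not matched.

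The pair phase space is that of a particle of mass $M$ times $d^dq/[(2\pi)^dE]$. Before subtraction of the NRQCD loops, the matching condition is therefore

$$F_n=\frac1{2sE}\int d{\rm PS}\;\overline{|{\cal M}_n|^2}.$$

Here ${\cal M}_n$ is the coefficient of the corresponding two-spinor structure in the QCD amplitude. The bar includes an average over its color and angular-momentum components.

### B. Partial waves and angular averages

From now on $E=1$; dimensions are restored by dividing the $P$-wave coefficients by $E^2$. We suppress two-spinors and denote an average over $\hat{\mathbf q}$ by $\langle\cdots\rangle$. A spin-triplet amplitude $\mathbf Y\cdot\boldsymbol\sigma$ has the $J^P=1^-$ components

$$\mathbf Y_T=\frac d{d-1}\langle\mathbf Y-\hat{\mathbf q}\,\hat{\mathbf q}\cdot\mathbf Y\rangle,\quad \mathbf Y_L=d\langle\hat{\mathbf q}\,\hat{\mathbf q}\cdot\mathbf Y\rangle,\quad Y_S=\frac{(d-1)Y_T+Y_L}d,\quad Y_D=Y_L-Y_T. \tag{2.1}$$

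Let $j^\mu=\bar v(k_2)\gamma^\mu u(k_1)$ be the light-quark current. For any vector define $\bar{\mathbf j}=\mathbf j-(1-r)\hat{\mathbf q}\,\hat{\mathbf q}\cdot\mathbf j$. With couplings removed, we normalize the Born amplitude to $\frac14\bar{\mathbf j}\cdot\boldsymbol\sigma$. Its components are $c_\lambda\mathbf j/4$, with $c_T=1$ and $c_L=r$.

For $n=\lambda\lambda'$, a product of two partial-wave quantities such as $c\kappa$ means $\frac12(c_\lambda\kappa_{\lambda'}+c_{\lambda'}\kappa_\lambda)$. Such products are zero for ${}^1S_0$ and ${}^3P_J$. The Born coefficient is then

$$F_n^{q\bar q}=\sigma_0\,c^2\,\delta(1-z),\qquad \sigma_0=\frac{\pi^3\alpha_s^2}{54E^5},$$

which reduces to Eq. (1.1) at $\beta=0$.

Let $\xi$ be the cosine of the angle between $\mathbf q$ and a fixed axis. With $x=\beta\xi$ and $g=1/(1-x^2)$, we need the averages

$$\begin{aligned}I_0&=\langle g\rangle={}_2F_1(1,\tfrac12;\tfrac d2;\beta^2)=\frac\rho\beta+2\epsilon\Big({\cal K}-\frac\rho\beta\Big)+O(\epsilon^2),& I_1&=\langle g\xi^2\rangle=\frac{I_0-1}{\beta^2},\\ I_2&=\langle g(1-\xi^2)\rangle=I_0-I_1,& I_3&=\langle g\xi^2(1-\xi^2)\rangle=\frac{I_2-1+1/d}{\beta^2}.\end{aligned} \tag{2.2}$$

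Here $\rho={\rm artanh}\,\beta$. The two dilogarithmic functions are

$$\begin{aligned}{\cal K}&=\frac1\beta\int_0^\rho t\coth t\,dt=\frac{{\rm Li}_2(1-e^{-2\rho})+\rho^2}{2\beta},\\ C&=\frac1\beta\int_0^\rho\ln(2\cosh t)\,dt=\frac{{\rm Li}_2(-e^{-2\rho})+\rho^2+\pi^2/12}{2\beta}.\end{aligned}$$

We also define

$$\kappa_T=\frac{2d\beta^2I_3}{(d-1)^2}\,c_T,\qquad\kappa_L=-\frac{2d\beta^2I_3}{d-1}\,c_L,\qquad\eta_T=0,\qquad\eta_L=3r\beta^2I_1 . \tag{2.3}$$

Their $S$ and $D$ components follow from Eq. (2.1). Finite terms are evaluated at $d=3$.

## III. Production rate for the $q\bar q$ subprocess

### A. One-loop amplitude in full QCD

Rotation and parity invariance of the matrix elements allow only the octet $1^-$ part of the loop amplitude to interfere with the Born term. We use the background Feynman gauge [13], set $\mu=M$, and omit a factor $(4\pi)^\epsilon/\Gamma(1-\epsilon)$. Corrections are quoted relative to the Born amplitude in units of $\alpha_s/4\pi$. We first calculate their real parts.

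**Boxes.** The direct and crossed boxes have octet color factors $(N_c^2-2)/2N_c$ and $-1/N_c$. By charge conjugation of the heavy line, their $1^-$ projections are opposite. We therefore need only the direct box, multiplied by $C_A/2$. Its denominators are

$$D_0=l^2,\quad D_1=(l-k_1)^2,\quad D_2=(l-P)^2,\quad D_3=l^2-2l\cdot p_1 .$$

With $a=k_1-l$ and $b=p_1-l$, its numerator is $[\bar v\gamma^\nu\not a\gamma^\mu u][\bar u\gamma_\mu(\not b+m)\gamma_\nu v]$.

Take the axis along $\mathbf k_1$, and put $y=1-x$ and $\Delta=(D_0+D_2)/2$. In every soft or collinear region, and in any dimension, the Dirac equation reduces the numerator to $2y\Delta\,\bar u\not jv$. The remainder has a convergent integral, so its spinor algebra can be done in four dimensions. For a light quark of chirality $P_+$, a Fierz rearrangement turns the numerator into

$$\bar u\big[4(j\cdot b)\not aP_++4(a\cdot b)\not jP_--2m(\not a\not jP_-+\not j\not aP_+)\big]v .$$

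We trace this with the conjugate $T$ and $L$ Born structures, normalized so that $\not j$ gives $N_T^0=1+\xi^2$ and $N_L^0=\beta^2-x^2$. Terms odd under reflection in the scattering plane integrate to zero. The rest are

$$\begin{aligned}N_T&=2(1+x)(X-l_\perp^2)+2(N_L^0-X)\Big(a_z+\frac{\mathbf a\cdot\mathbf q}{\beta^2}\Big)+2\,a\cdot b\,(N_T^0-2x)+2r^2\Big(a_zN_T^0-\frac{xX}{\beta^2}\Big),\\ N_L&=2N_L^0(a\cdot b+a_z)-2(N_L^0-X)\,\mathbf a\cdot\mathbf q-2(\beta^2-x)X,\end{aligned} \tag{3.1}$$

where

$$\begin{gathered}a\cdot b=y+\tfrac12(D_1+D_3),\qquad a_z=\tfrac12(\Delta-D_1),\qquad\mathbf a\cdot\mathbf q=\tfrac12(\Delta-D_3)-y,\\ X\equiv\mathbf l_\perp\cdot\mathbf q_\perp=y-\tfrac12(y\Delta-D_3+xD_1),\qquad l_\perp^2=\tfrac12\Delta D_1-D_1-\tfrac14(D_1^2+D_0D_2).\end{gathered}$$

Substitution gives

$$\begin{aligned}N_T&=2y\Delta N_T^0+\frac{2+2\beta^2-4xy}{\beta^2}X-2(1+x)l_\perp^2-2x(1-\xi^2)D_1-\Big(\Delta-D_1+\frac{\Delta-D_3}{\beta^2}\Big)X,\\ N_L&=2y\Delta N_L^0+(4xy-2r^2)X+2xN_L^0D_1+(\Delta-D_3)X .\end{aligned} \tag{3.2}$$

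Let $[N]$ denote the real part of $\int d^{4-2\epsilon}l\;N/(i\pi^{2-\epsilon}D_0D_1D_2D_3)$. Define

$$h=\ln\frac yr,\qquad t=r^2-2y,\qquad G=h^2+{\rm Li}_2\Big(\frac t{r^2}\Big)+\frac{\pi^2}{12},\qquad R=\frac{h+L_m/2}t,\qquad C_q=\frac{C-L_m/2}{\beta^2}.$$

In this notation the standard scalar box and triangles [14] are

$$[y]=-\frac14\Big(\frac1{\epsilon^2}-\frac h\epsilon-\frac{\pi^2}4\Big),\quad[2y\Delta]=-\frac1{2\epsilon^2}+\frac h\epsilon-G,\quad[D_3]=\frac14\Big(\frac1{\epsilon^2}-\frac{\pi^2}2\Big),\quad[D_1]=C. \tag{3.3}$$

Reducing the vector triangles to scalar integrals, we find

$$\begin{gathered}\Phi\equiv[X]=\tfrac14G-\tfrac12xC,\qquad[XD_3]=0,\qquad[X\Delta]=N_L^0R,\\ [XD_1]=N_L^0C_q,\qquad[l_\perp^2]=-\tfrac12(yR+C+xC_q).\end{gathered} \tag{3.4}$$

The angular integrals can now be done by parts, because $\Phi(\pm\beta)=0$ and $R=-2\,d\Phi/dx-C-h/y$. The elementary averages are $\langle h\rangle=\beta^2I_1$, $\langle xh\rangle=-\beta^2I_2/2$ and $\langle h/y\rangle=0$. In particular,

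$$\langle\Phi\rangle=-\tfrac12\langle t\,d\Phi/dx\rangle=\tfrac18L_m-\tfrac14\beta^2I_1-\tfrac14(1+\beta^2)C .$$

The box correction is $4\langle[N_\lambda]\rangle/\langle N^0_\lambda\rangle=-2/\epsilon^2+4h_\lambda/\epsilon+\Xi_\lambda$, with

$$\begin{aligned}\Xi_T&=\frac{6r^2}{\beta^2}\langle\Phi\rangle+(5+3\beta^2)C+3I_1-\tfrac32I_2-\tfrac32L_m,\\ \Xi_L&=-\frac{12(1+\beta^2)}{\beta^2}\langle\Phi\rangle-4C-6I_1+3I_2 .\end{aligned} \tag{3.5}$$

The pole term $h\,\bar{\mathbf j}$ must be projected in $d$ dimensions. Integration by parts gives $\langle(d\xi^2-1)h\rangle=-\beta^2I_3$, and differentiation gives $\beta\partial_\beta\langle h\rangle=r^{-2}-I_0$. Hence

$$c_\lambda h_\lambda=c_\lambda\langle h\rangle-\frac{\kappa_\lambda}{2d},\qquad\langle h\rangle=\frac\rho\beta-1+\epsilon\,(2{\cal K}-2-\rho^2)+O(\epsilon^2). \tag{3.6}$$

**Other terms proportional to $C_A/2$.** The non-Abelian heavy-quark vertex has denominator $D_0D_2D_3$ and numerator

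$$2(j\cdot l)\gamma^\mu(\not b+m)\gamma_\mu+2\not P(\not b+m)\not j-2\not j(\not b+m)\not P .$$

In the variable $l-P/2$, the vector integral is $C_qq^\mu$. The $g^{\mu\nu}$ and $q^\mu q^\nu$ coefficients of the tensor integral obey

$$(4-4\epsilon)C_{00}=2(C_q-C)+\frac1\epsilon+2+L_m,\qquad2\beta^2C_{qq}=3C_q-C+1 .$$

The vertex therefore contributes

$$\Lambda_T=\frac1\epsilon+2+5L_m+2(C_q-C),\qquad\Lambda_L=\frac1\epsilon+3L_m-4(C_q-C). \tag{3.7}$$

The same graph on the light line gives $-3/\epsilon-6$. The renormalized gluon and ghost self-energy gives $134/9$ [13]. The part of the heavy-quark wave-function renormalization not used in the Abelian form factor gives $-3/\epsilon-4-3L_m$.

The total coefficient of $C_A/2$ is $-2/\epsilon^2+(4h_\lambda-5)/\epsilon+f_\lambda$, where

$$\begin{aligned}f_T&=\frac{(1+3\beta^2)^2}{2\beta^2}\,C-\frac{1+\beta^2}{4\beta^2}L_m+3I_1+\frac{97}{18},\\ f_L&=\frac{3\beta^4+6\beta^2-1}{\beta^2}\,C+\frac{1-3\beta^2}{2\beta^2}L_m-6r^2I_1+\frac{71}9 .\end{aligned} \tag{3.8}$$

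This sum has no imaginary part. Its two-gluon cut contains the tree amplitude $q\bar q\to gg$, which requires opposite gluon helicities and hence $J\ge2$.

**Abelian vertices and quark loops.** The two Abelian form factors carry the color factor $C_F-C_A/2$. The light one is $-2/\epsilon^2-3/\epsilon-8+\pi^2$. Its phase is common to $T$ and $L$ and drops out.

We take the heavy one from Eq. (44) of Ref. [10]. Its terms proportional to $\pi^2/\beta$ or $i\pi$ come from the potential region and cancel in the matching. What remains is $2\gamma(1/\epsilon+L_m)+\phi_\lambda$, with

$$\gamma=(1+\beta^2)\frac\rho\beta-1,\qquad\phi_T=6\beta\rho-4(1+\beta^2){\cal K}-4,\qquad\phi_L=\phi_T-2\beta\rho . \tag{3.9}$$

Finally we add the usual quark vacuum polarization. The light-quark phase is again common, and the heavy-quark cut belongs to the potential region. One half of the total correction is

$$U_\lambda=C_F\Big(-\frac1{\epsilon^2}-\frac3{2\epsilon}-4+\frac{\pi^2}2\Big)+\frac{C_A(h_\lambda-\frac12)+(C_F-\frac12C_A)\gamma}\epsilon+\frac{A_\lambda}{c_\lambda}, \tag{3.10}$$

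where, for $\lambda=T,L$,

$$\begin{aligned}\frac{A_\lambda}{c_\lambda}={}&\frac{C_A}4(f_\lambda+8-\pi^2)+\Big(C_F-\frac{C_A}2\Big)\Big(\gamma L_m+\frac{\phi_\lambda}2\Big)\\&-\frac{5n_l+8}9+\frac{\beta^2}3+\Big(1-\frac{\beta^2}3\Big)\beta\rho+\frac{11C_A-2n_l}6\ln\frac{\mu_R^2}{M^2}.\end{aligned} \tag{3.11}$$

The virtual contribution to $F_n$ is $(\alpha_s/\pi)\,\sigma_0\,c\,(cU)\,\delta(1-z)$, with $c_\lambda U_\lambda$ and $A_\lambda$ converted to the $S,D$ basis by Eq. (2.1).

### B. Gluon emission in full QCD

In the pair rest frame, let the emitted gluon have momentum $k=\omega(1,\hat{\mathbf k})$, color $c$, and real transverse polarization $\boldsymbol\varepsilon$. The axis is now $\hat{\mathbf k}$. Put

$$K=P+k,\qquad w=-\frac1\omega=\frac{M^2}{M^2-K^2},\qquad\nu=\frac{k\cdot j}\omega=-\frac{2\,\hat{\mathbf k}\cdot\mathbf j}{2+\omega},\qquad\tilde{\mathbf j}=\mathbf j_\perp-\nu\hat{\mathbf k}.$$

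For this subprocess $K^2=s$ and $w=-z/(1-z)$.

The two graphs with emission from the heavy line are

$$\frac{\bar u(2p_1\cdot\varepsilon+\not\varepsilon\not k)\not jv}{2\omega(1-x)}\,T^cT^b-\frac{\bar u\not j(2p_2\cdot\varepsilon+\not k\not\varepsilon)v}{2\omega(1+x)}\,T^bT^c .$$

We split $\not\varepsilon\not k\not j$ into vector and axial parts and reduce the bilinears. The spin-triplet amplitude is

$$\frac g{K^2}\Big(\{T^c,T^b\}(\mathbf Z+x\bar{\mathbf V})+[T^c,T^b](x\mathbf Z+\bar{\mathbf V})\Big)\cdot\boldsymbol\sigma, \tag{3.12}$$

$$\mathbf V=\tfrac12\big[\nu\boldsymbol\varepsilon+(\boldsymbol\varepsilon\cdot\mathbf j)\hat{\mathbf k}\big],\qquad\mathbf Z=w(\mathbf q\cdot\boldsymbol\varepsilon)\bar{\mathbf j}+\tfrac12\big[\boldsymbol\varepsilon(\tilde{\mathbf j}\cdot\mathbf q)-\tilde{\mathbf j}(\boldsymbol\varepsilon\cdot\mathbf q)\big].$$

Up to a phase, the spin-singlet term even in $\mathbf q$ is $(gr/2K^2)\{T^c,T^b\}\,\boldsymbol\varepsilon\times\hat{\mathbf k}\cdot\mathbf j$. Its ${}^1S_0$ projection replaces $g$ by $I_0$.

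The $P$-wave part of $g(\mathbf Z+x\bar{\mathbf V})\cdot\boldsymbol\sigma$ is ${\cal T}^{ij}q^i\sigma^j$. By Eq. (2.2), the trace, antisymmetric part and symmetric traceless part of ${\cal T}$ are

$$\begin{aligned}J=0:&\quad\tfrac32r(I_1+wI_2)\,\boldsymbol\varepsilon\cdot\mathbf j,\\ J=1:&\quad-\tfrac34(1-w)I_2(\varepsilon^i\tilde j^j-\tilde j^i\varepsilon^j),\\ J=2:&\quad\tfrac32w\tau_2\Theta^{ij}+\tfrac34(1-w)\tau_1\nu(\varepsilon^i\hat k^j+\hat k^i\varepsilon^j)\\&\quad+\tfrac12\big[r(2I_1-I_2)+(1-w)\tau_0\big](\boldsymbol\varepsilon\cdot\mathbf j)(\hat k^i\hat k^j-\tfrac12\delta_\perp^{ij}).\end{aligned} \tag{3.13}$$

Here $\Theta$ is the symmetric traceless part of $\varepsilon^ij_\perp^j$ in the transverse plane. For later use we give the $\tau_i$ in $d$ dimensions:

$$\tau_0=c_LI_2-d\,c_DI_3,\qquad\tau_1=c_TI_2+2c_DI_3,\qquad\tau_2=c_TI_2+\frac{2c_D(I_2-I_3)}{d+1}.$$

The $1^-$ projection of the commutator term is

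$$\big(g(x\mathbf Z+\bar{\mathbf V})\big)_\lambda=c_\lambda\mathbf V+\delta\mathbf V_\lambda,\qquad2\,\delta\mathbf V_\lambda=[\eta_\lambda+(1-w)\kappa_\lambda](\boldsymbol\varepsilon\cdot\mathbf j)\hat{\mathbf k}-(1-w)\kappa_\lambda\nu\boldsymbol\varepsilon . \tag{3.14}$$

In the other three graphs a single gluon creates the pair, so they are proportional to $c_\lambda$. Together with $c_\lambda\mathbf V$ they form the threshold amplitude for a pair of mass $M$. For pair polarization $\mathbf e$ and color $a$, the full amplitude is, up to an overall sign,

$$\frac{c_\lambda{\cal A}}8\big(\{T^c,T^a\}-\zeta[T^c,T^a]\big)+\frac{\mathbf e\cdot\delta\mathbf V_\lambda}{K^2}[T^c,T^a]. \tag{3.15}$$

The color matrices now act on the light line. We have defined $\hat t=(k_1-k)^2$, $\hat u=(k_2-k)^2$, $\zeta=\cos\theta=(\hat u-\hat t)/(\hat u+\hat t)$, and the Drell–Yan amplitude

$${\cal A}=\bar v\big[\not\varepsilon(\not k-\not k_2)\not e/\hat u+\not e(\not k_1-\not k)\not\varepsilon/\hat t\big]u .$$

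The interference in Eq. (3.15) needs only two components of ${\cal A}$. With $\mathbf j_\perp=\sqrt s\,(\zeta,\pm i)$ and $\nu=2\sin\theta$, they are

$${\cal A}(\mathbf e=\hat{\mathbf k})=\frac{2\sqrt s\,\varepsilon_x}\omega,\qquad\sum_\varepsilon{\cal A}(\mathbf e=\boldsymbol\varepsilon)=-\frac{4\zeta}{\omega\sin\theta}.$$

In a normalization in which the squared Born amplitude is $c^2/2$, every channel then gives

$${\cal S}_n=c^2\,\frac{\hat t^2+\hat u^2+2M^2K^2}{4\hat t\hat u}\Big[C_F-\frac{C_A}4(1-\zeta^2)\Big]+\frac{w\zeta^2}4W^I+\frac{1+\zeta^2}{4K^2}W^\perp+\frac{2(1-\zeta^2)}{K^4}W^\parallel . \tag{3.16}$$

Here $W^I=C_A\,c\,[\eta+(1-2w)\kappa]$, and the other functions are in Table I. The contribution to $F_n$ is $(\alpha_s/\pi)\sigma_0\,2z(1-z)$ times the average of ${\cal S}_n$ over $\zeta$.

**Table I.** The polynomials $W^\perp(w)$ and $W^\parallel(w)$.

| $n$ | $W^\perp$ | $W^\parallel$ |
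|---|---|---|
| $\lambda\lambda'$ | $C_A[\eta+(1-w)\kappa]^2$ | $C_A(1-w)^2\kappa^2$ |
| ${}^1S_0$ | $12B_Fr^2I_0^2$ | $0$ |
| ${}^3P_0$ | $36B_Fr^2(I_1+wI_2)^2$ | $0$ |
| ${}^3P_1$ | $18B_F(1-w)^2I_2^2$ | $18B_F(1-w)^2I_2^2$ |
| ${}^3P_2$ | $\frac{18}5B_F\{[r(2I_1-I_2)+(1-w)\tau_0]^2+6w^2\tau_2^2\}$ | $\frac{54}5B_F(1-w)^2\tau_1^2$ |

The $C_F$ term of Eq. (3.16), the first term of Eq. (3.10) and the parton-density counterterm are $c^2$ times their Drell–Yan counterparts. Their sum is [15] $c^2zC_F\Omega_q$, where

$$\Omega_q=(1+z^2)\Big[2\Big(\frac{\ln(1-z)}{1-z}\Big)_+-\frac{\ln z}{1-z}\Big]+\Big(\frac{1+z^2}{1-z}\Big)_+\ln\frac{M^2}{\mu_F^2}+\Big(\frac{\pi^2}3-4\Big)\delta(1-z).$$

The remaining terms have no collinear singularity, so only their soft limits are needed in $d$ dimensions. As $\omega\to0$,

$${\cal A}\to-\frac{2(\mathbf j\cdot\mathbf e)\varepsilon_x}{\omega\sin\theta},\qquad\delta\mathbf V_\lambda\to\frac{\kappa_\lambda}{2\omega}\big[\hat{\mathbf k}(\boldsymbol\varepsilon\cdot\mathbf j)+\boldsymbol\varepsilon(\hat{\mathbf k}\cdot\mathbf j)\big],\qquad{\cal T}^{ij}\to-\frac d\omega\langle g\,\hat q^i(\hat{\mathbf q}\cdot\boldsymbol\varepsilon)\bar j^j\rangle .$$

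We square these using $j^ij^{*j}\propto\delta^{ij}-\hat k_1^i\hat k_1^j$ and the average $1/d$ of $\zeta^2$. To the accuracy needed, phase space supplies a factor $(1-z)^{-2\epsilon}/(1-2\epsilon)$. The coefficient of $\delta(1-z)$, in units of $\sigma_0\alpha_s/\pi$, is

$$\frac1{2\epsilon(1-2\epsilon)}\Big[C_Ac^2+\frac{2C_A\,c\kappa}{d(d-1)}-\Sigma_n\Big]. \tag{3.17}$$

Here $\Sigma_{{}^1S_0}=0$ and

$$\begin{gathered}\Sigma_{\lambda\lambda'}=C_A\frac{d-1}{2d}\kappa^2,\qquad\Sigma_{{}^3P_0}=\frac{4B_Fd}{d-1}I_2^2c_L^2,\qquad\Sigma_{{}^3P_1}=\frac{4B_Fd}{d-1}I_2^2c_T^2,\\ \Sigma_{{}^3P_2}=\frac{4B_Fd^2}{(d+2)(d-1)^3}\Big[(d-2)(d+1)\tau_2^2+(d-1)\tau_1^2+\frac2d\tau_0^2\Big].\end{gathered} \tag{3.18}$$

We now add the rest of Eq. (3.10), using Eq. (3.6). The poles proportional to $c\kappa$ cancel, leaving

$$cA+C_A\big[(2{\cal K}-1-\rho^2)c^2+\tfrac12c\kappa\big]+\frac{\Gamma c^2}\epsilon-\frac{\Sigma_n}{2\epsilon(1-2\epsilon)}, \tag{3.19}$$

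where $\Gamma=C_A(\rho/\beta-1)+(C_F-\frac12C_A)\gamma$.

### C. The rate in NRQCD

On the NRQCD side, the Born coefficients multiply the one-loop matrix elements of the operators $\lambda\lambda'$. We expand the integrands in powers of $1/m$ before integrating [10]. The potential region reproduces the terms set aside in Sec. III A. The other integrals are scaleless and proportional to $1/\epsilon_{\rm IR}-1/\epsilon_{\rm UV}$. Their coefficient is fixed by the eikonal couplings of the heavy quarks, and we calculate it in Feynman gauge.

The virtual graphs give $[(C_F-\frac12C_A)\gamma-\frac12C_A]c^2$. The real graphs contain the currents

$$\frac\omega2\Big(\frac{p_1}{p_1\cdot k}+\frac{p_2}{p_2\cdot k}\Big)=(1,\mathbf 0)+gx^2(1,\hat{\mathbf k})+gx(0,\mathbf q_\perp),$$

$$\frac\omega2\Big(\frac{p_1}{p_1\cdot k}-\frac{p_2}{p_2\cdot k}\Big)=gx(1,\hat{\mathbf k})+g(0,\mathbf q_\perp).$$

These multiply the color commutator and anticommutator, respectively. Their transverse parts are the soft limits of Eq. (3.12), and so give $-\Sigma_n/2$. The other parts give $C_A(\frac12+\langle gx^2\rangle)c^2$, with $\langle gx^2\rangle=\rho/\beta-1$. Attachments to a lightlike gauge link in the operator [16] cancel between real and virtual graphs at this order.

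The total is

$$\Big(\frac1{\epsilon_{\rm IR}}-\frac1{\epsilon_{\rm UV}}\Big)\Big(\Gamma c^2-\tfrac12\Sigma_n\Big). \tag{3.20}$$

The infrared pole equals that of Eq. (3.19) for every $\beta$.

### D. Matching

Minimal subtraction removes the pole multiplied by the $d$-dimensional Born coefficients $c_S$ and $c_D$. Accordingly, let $\Sigma_n'$ be the derivative of Eq. (3.18) with respect to $\epsilon$ at $\epsilon=0$, with $c_S$ and $c_D$ held fixed. It is fully specified by Eqs. (2.2) and (2.3), together with $c_T=c_S-c_D/d$ and $c_L=c_T+c_D$. We obtain

$$\boxed{\begin{aligned}\frac{F_n^{q\bar q}}{\sigma_0}=c^2\delta(1-z)+\frac{\alpha_s}\pi\bigg\{&zc^2\Big[C_F\Omega_q-\frac{C_A(1+z+z^2)}{3(1-z)_+}\Big]+H_n\,\delta(1-z)\\&+\frac{z^2\big[(1-z)^2(W^\perp+zW^\parallel)-(1-z)W^I\big]}{6(1-z)_+}\bigg\}\end{aligned}} \tag{3.21}$$

with $w=-z/(1-z)$ and

$$H_n=cA+C_A\big[(2{\cal K}-1-\rho^2)c^2+\tfrac12c\kappa\big]+\big(\Gamma c^2-\tfrac12\Sigma_n\big)\ln\frac{\mu_\Lambda^2}{M^2}-\Sigma_n-\tfrac12\Sigma_n' . \tag{3.22}$$

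The $F_{n,k}$ are the Taylor coefficients in $\mathbf q^2$ at fixed $s$. Expanding $z=4(m^2+\mathbf q^2)/s$ produces derivatives of distributions, which act on the parton luminosity.

## IV. Cross section for the $qg$ subprocess

Crossing Eq. (3.16) gives $\hat t\to s$, $K^2=-M^2(1-w)/w$ and $\zeta=2w/z-1$, with $z\le w\le1$. Including the fermion sign and the change in the color average,

$$F_n^{qg}=-\frac{\alpha_s}\pi\,\sigma_0\,\frac{z^2}{C_F}\int_z^1\frac{dw}{w^2}\,{\cal S}_n .$$

There are two collinear singularities. The one at $w=z$ occurs only in the $C_F$ term, which again has the Drell–Yan form [15]. That term gives $zc^2\Omega_g$, with

$$\Omega_g=\frac14\Big\{[z^2+(1-z)^2]\ln\frac{M^2(1-z)^2}{z\mu_F^2}+\frac12+3z-\frac72z^2\Big\}.$$

The singularity at $w=1$ is the splitting $q\to g$ followed by gluon fusion. Its residue identifies the order-$\alpha_s^2$ coefficient

$$F_n^{gg}=\frac{\sigma_0W^\perp(1)}{4C_F^2}\,\delta(1-z). \tag{4.1}$$

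We treat the region $1-w<\delta$ with the dimensionally continued splitting function $C_F[(2-2z+z^2)/z-\epsilon z]$. After $\overline{\rm MS}$ subtraction it contributes

$$\frac{\alpha_s}\pi\,\frac{\sigma_0W^\perp(1)}{8C_F}\Big[(2-2z+z^2)\ln\frac{\delta M^2(1-z)}{\mu_F^2}+z^2\Big].$$

Adding the rest of the integral and letting $\delta\to0$, we find

$$\boxed{\frac{F_n^{qg}}{\sigma_0}=\frac{\alpha_s}\pi\Big\{zc^2\Omega_g+\frac{C_Ac^2}{4C_F}\big[(1-z)(2+z+2z^2)+2z(1+z)\ln z\big]+\frac{{\cal I}_n}{8C_F}\Big\}} \tag{4.2}$$

where, with $p(w)=2w-2z+z^2/w$,

$$\begin{aligned}{\cal I}_n={}&W^\perp(1)\Big[p(1)\ln\frac{M^2(1-z)^2}{\mu_F^2}+z^2\Big]\\&+\int_z^1dw\Big[\frac{p(w)W^\perp(w)-p(1)W^\perp(1)}{1-w}+\frac{4w(w-z)W^\parallel}{(1-w)^2}-\frac{2(2w-z)^2W^I}w\Big].\end{aligned}$$

In every channel the integrand is a quadratic polynomial in $w$ plus a multiple of $1/w$, so the integral is elementary. The $\bar qg$ coefficient is identical. Replacing $B_F$ by $C_F/2N_c$ in Eqs. (3.21) and (4.2) gives the color-singlet ${}^1S_0$ and ${}^3P_J$ coefficients.

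Besides the cancellation of poles, the results pass four checks.

1. Locality requires the $1/\beta^2$ terms in Eq. (3.8) to cancel and $f_T$ to equal $f_L$ at threshold. Both tend to $\frac83\ln2+\frac{56}9$.
2. Folding the $\beta=0$ limit of $F_{SS}^{q\bar q}$ with the phase space of a free pair reproduces all the non-Coulomb terms in the threshold expansion of Czakon and Mitov, Eq. (26) of Ref. [17].
3. At large transverse momentum, Eq. (3.16) gives relative corrections $-\frac56$, $-\frac{11}6$ and $-\frac{31}{30}$, in units of $\mathbf q^2/m^2$, for ${}^1S_0$, ${}^3S_1$ and the $(2J+1)$-weighted sum of ${}^3P_J$. These agree with Ref. [7].
4. At $\beta=0$, Eq. (4.1) reproduces the normalization and the ratios $1:3:\frac45$ of the gluon-fusion formula in Ref. [2].

The ${}^3S_1$ entry of Eq. (4.1) vanishes at threshold, as found in Ref. [2], and begins with $\frac3{64}\sigma_0\beta^4\delta(1-z)$. A nonzero value is allowed because the Landau–Yang theorem does not apply to a color octet [18].

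## V. Conclusion

Equations (3.21) and (4.2) give the quark-initiated coefficients through order $\alpha_s^3$ for any number of relative derivatives. To display the first new term, we use

$$\tfrac13(2f_T+f_L)=\tfrac83\ln2+\tfrac{56}9+\big(\tfrac{16}3\ln2+\tfrac23\big)\beta^2+\cdots,\qquad\tfrac13(2\phi_T+\phi_L)=-8-\tfrac49\beta^2+\cdots,$$

and ${\cal K}=1+\frac49\beta^2+\cdots$. The coefficient in Eq. (1.1) is then replaced by

$$\begin{aligned}F_{SS}^{q\bar q}=\frac{\pi^3\alpha_s^2}{54E^5}\Big(\frac{2E+m}{3E}\Big)^2\bigg\{\delta(1-z)+\frac{\alpha_s}\pi\Big[&zC_F\Omega_q-\frac{C_Az(1+z+z^2)}{3(1-z)_+}+h_0\,\delta(1-z)\\&+\beta^2\Big(h_1\,\delta(1-z)-\frac{C_Az^2}{18}\Big)+O(\beta^4)\Big]\bigg\},\end{aligned}$$

where

$$h_0=-4C_F+C_A\Big(\frac{59}9+\frac23\ln2-\frac{\pi^2}4\Big)-\frac{5n_l+8}9+\frac{11C_A-2n_l}6\ln\frac{\mu_R^2}{M^2},$$

$$h_1=\frac{C_A}6+C_F\Big(\frac83\ln2-\frac29\Big)+\frac43+\frac43\Big(C_F-\frac{C_A}4\Big)\ln\frac{\mu_\Lambda^2}{M^2}.$$

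The constant $h_0$ is known [4,5], and $h_1$ is new. At $\mu_\Lambda=M$ it equals $\frac{83}{54}+\frac{32}9\ln2\approx4.0$. For $\alpha_s=\beta^2=0.25$, this term alone is about 8% of the Born coefficient.

We have not calculated the order-$\alpha_s^3$ gluon-fusion coefficients beyond $v^0$, and we have verified factorization only at the order and for the operators stated. The $gg$ and $qg$ contributions both cancel in $\sigma(\bar pp\to H+X)-\sigma(pp\to H+X)$. In the channels considered, Eq. (3.21) therefore determines that difference completely through order $\alpha_s^3$.
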